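\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dc}{\mathsf{D}^{\mathrm{c}}}
\newcommand{\dual}{\mathrm{D}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\LTensor}{\stackrel{\mathrm{L}}{\otimes}}
\newcommand{\opp}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}

\begin{document}

\title[Auslander-Reiten components]
{A short proof of the $\BZ A_{\infty}$ theorem for Poincar\'e duality spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J\o rgensen proved that the Auslander-Reiten quiver of a simply connected
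Poincar\'e duality space is made up of copies of $\BZ A_{\infty}$. This note
gives a short, direct proof. It works over every field and for every path
connected Poincar\'e duality space of dimension at least two.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

In \cite{J1}, J\o rgensen attached an Auslander-Reiten quiver to a
topological space. In \cite{J2} he determined the components of this quiver
for simply connected Poincar\'e duality spaces, over a field of
characteristic zero. Schmidt \cite{Schmidt} removed the restriction on the
characteristic, and the resulting proof is surveyed in \cite[sec.\ 4]{J3}.

That proof presents a component as a quotient of $\BZ T$ by the Riedtmann
structure theorem. It builds an additive function on the tree $T$, shows with
a Harada-Sai lemma that the function is unbounded, and identifies $T$ from the
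classification of graphs with additive functions.

The aim of this note is to give a proof which needs none of these steps. Let
$k$ be any field. As in \cite{J1} and \cite{J3}, a space $X$ has
\emph{Poincar\'e duality of dimension $d$} over $k$ if
$\Hom_k(\Ho^*(X;k),k) \cong \Sigma^d \Ho^*(X;k)$ as graded left
$\Ho^*(X;k)$-modules. The following contains \cite[thm.\ 0.1]{J2}.

\begin{Theorem}
\label{thm:topology}
If $X$ is path connected and has Poincar\'e duality of dimension $d \geq 2$
over $k$, then every component of the Auslander-Reiten quiver of
$\Dc(\Co^*(X;k))$ is isomorphic to $\BZ A_{\infty}$.
\end{Theorem}

Here $\Co^*(X;k)$ is the Differential Graded Algebra (DGA) of singular
cochains. For a DGA $R$, the derived category of DG left $R$-modules is
written $\D(R)$, and $\Dc(R)$ is its subcategory of small (that is, compact)
objects.

The proof has two steps, which follow some standard material on Serre duality
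(section \ref{sec:translation}). Both concern the function $\beta$ of
\cite{J2}, which can be thought of as counting the cells of a DG module.
First, by collapsing a single bottom cell, one sees that each vertex of the
quiver receives an arrow from a vertex where $\beta$ is strictly larger
(section \ref{sec:beta}). Secondly, one follows such arrows backwards from a
vertex where $\beta$ is least. The successive increments of $\beta$ cannot
grow, and this leaves no room for the component to branch (section
\ref{sec:shape}).

The function $\beta$ and its invariance under the translation are due to
J\o rgensen. Counting upwards from an object of least length is an old idea:
it is modelled on the treatment of regular components of hereditary algebras
in \cite{Ringel} and \cite{ABPRS}, and the estimate on increments is familiar
from the theory of subadditive functions \cite{HPR}. What makes the idea work
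here is lemma \ref{lem:key}. It stands in for the fact that an irreducible map
of modules is injective or surjective; see \cite{GM} for a version of that
fact for complexes. For perfect complexes over a self-injective algebra, the
analogue of theorem \ref{thm:topology} is due to Wheeler \cite{Wheeler}; see
also \cite{HKR}.

The argument is carried out for an abstract DGA. This also recovers the
algebraic main theorem of \cite{J2}, as corollary \ref{cor:Jorgensen}.

\begin{Setup}
\label{set:blanket}
Write $\dual = \Hom_k(-,k)$ for the graded dual. Unless otherwise stated, $R$
is a DGA over $k$ with the following properties.
\begin{enumerate}
  \item $R^i = 0$ for $i < 0$, and $R^0 = k$.
  \item $\dim_k \Ho R < \infty$.
  \item $\dual \Ho R \cong \Sigma^d \Ho R$ as graded left $\Ho R$-modules,
        for an integer $d \geq 2$. \hfill $\Box$
\end{enumerate}
\end{Setup}

Both $k = R/R^{\geq 1}$ and $\dual R$ are DG bimodules over $R$. Suspension is
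denoted by $\Sigma$, and $\Hom$ without a subscript is taken in $\D(R)$, so
$\Hom(\Sigma^{-n}R,M) = \Ho^n M$. Put
\[
  \inf M = \inf \{\, i \mid \Ho^i M \neq 0 \,\}.
\]

A morphism in $\Dc(R)$ is \emph{irreducible} if it is neither a section nor a
retraction, and whenever it is written as $\rho\sigma$ in $\Dc(R)$, either
$\sigma$ is a section or $\rho$ is a retraction. The Auslander-Reiten quiver
has a vertex $[M]$ for each isomorphism class of indecomposable objects, and
one arrow $[M] \to [N]$ if an irreducible morphism $M \to N$ exists. A
\emph{component} is a class of vertices connected by arrows and by the
Auslander-Reiten translation, together with the arrows between them.

\section{The Auslander-Reiten translation}
\label{sec:translation}

This section collects background; nothing in it is new. Three general facts
will be used.

\smallskip
\noindent
(A) $\Dc(R)$ is the smallest triangulated subcategory of $\D(R)$ which
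contains $R$ and is closed under direct summands \cite[thm.\ 5.3]{Keller}.
Hence its objects have finite dimensional cohomology and its $\Hom$ spaces are
finite dimensional. Idempotents split by \cite[prop.\ 3.2]{BN}, so $\Dc(R)$ is
a Krull-Schmidt category.

\smallskip
\noindent
(B) For $N$ in $\Dc(R)$ and $M$ in $\D(R)$, there is a natural isomorphism
\[
  \dual \Hom(N,M) \cong \Hom(M, \dual R \LTensor_R N);
\]
see \cite[proof of lem.\ 4.1]{J1} or \cite[lem.\ 2.1]{Schmidt}.

\smallskip
\noindent
(C) A distinguished triangle $N' \to Y \to N \xrightarrow{\pi} \Sigma N'$ in
$\Dc(R)$ is an \emph{Auslander-Reiten triangle} if $N'$ and $N$ are
indecomposable, $\pi \neq 0$, and $\pi f = 0$ for each non-retraction $f$ in
$\Dc(R)$ with target $N$. It is then determined by $N$ up to isomorphism, and
$N'$ is the Auslander-Reiten translate of $N$. For indecomposable $M$, the
following are equivalent by \cite[prop.\ 3.5]{Happel}: there is an arrow
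$[M] \to [N]$; there is an arrow $[N'] \to [M]$; and $M$ is a direct summand
of $Y$.

\begin{Lemma}
\label{lem:tau}
Let $\tau = \Sigma^{-1}(\dual R \LTensor_R -)$.
\begin{enumerate}
  \item $\tau R \cong \Sigma^{d-1}R$, and $\tau$ is an auto-equivalence of
        $\Dc(R)$.
  \item For each indecomposable $N$ in $\Dc(R)$, there is an Auslander-Reiten
        triangle $\tau N \to Y \to N \to$.
  \item $\inf \tau N = \inf N - (d-1)$ for each non-zero $N$ in $\Dc(R)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The $\Ho R$-module $\Ho(\dual R) = \dual \Ho R$ is free on a generator of
degree $-d$. A cocycle representing the generator gives a quasi-isomorphism of
left modules $\Sigma^d R \to \dual R$. So $\tau R \cong \Sigma^{d-1}R$, and
$\tau$ preserves $\Dc(R)$ by (A).

The map $\Ext_R(R,R) \to \Ext_R(\dual R,\dual R)$ induced by
$\dual R \LTensor_R -$ is the biduality map $\Ho R \to \dual\dual\Ho R$, which
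is bijective. By (A) and the five lemma, $\tau$ is fully faithful on $\Dc(R)$.
Its essential image is therefore triangulated and closed under summands. It
contains $R$, so it is all of $\Dc(R)$.

(2) This is the usual construction from Serre duality, cf.\
\cite[sec.\ I.2]{RVdB}. Choose a non-zero linear form $\varphi$ on the local
algebra $\End(N)$ which vanishes on the radical. By (B) it corresponds to a
non-zero morphism $\pi \colon N \to \Sigma\tau N$. If $f \colon M \to N$ is
not a retraction, then $\pi f$ corresponds to the form
$h \mapsto \varphi(fh)$ on $\Hom(N,M)$. This form is zero because no $fh$ is
invertible. Since $\tau N$ is indecomposable by (1), completing $\pi$ to a
distinguished triangle gives an Auslander-Reiten triangle.

(3) By (1),
\[
  \Ho^i N = \Hom(\Sigma^{-i}R,N)
  \cong \Hom(\Sigma^{d-1-i}R,\tau N) = \Ho^{i-(d-1)}(\tau N). \qedhere
\]
\end{proof}

\section{The function $\beta$}
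\label{sec:beta}

Following \cite[sec.\ 3]{J2}, set
\[
  \beta(M) = \dim_k \Ext_R(M,k) = \sum_{i \in \BZ} \dim_k \Hom(M,\Sigma^i k).
\]
This function is additive on finite direct sums, and $\beta(\Sigma^i R) = 1$.
For a distinguished triangle $N' \to Y \to N \to$, the long exact sequence
gives
\begin{equation}
\label{equ:subadditive}
  \beta(Y) \leq \beta(N') + \beta(N).
\end{equation}
In particular, $\beta$ is finite on $\Dc(R)$ by (A).

The goal of this section is corollary \ref{cor:larger}. The first lemma is a
standard truncation argument, cf.\ \cite[lem.\ 3.5]{J1}.

\begin{Lemma}
\label{lem:bottom}
Let $M$ be in $\D(R)$ with $n = \inf M$ finite, and let $x$ be a non-zero
class in $\Ho^n M$. Then some morphism $M \to \Sigma^{-n}k$ in $\D(R)$ sends
$x$ to a non-zero class.
\end{Lemma}

\begin{proof}
Represent $x$ by a cocycle $z$, and write $M^n = U \oplus \partial M^{n-1}$
with $z \in U$. By setup \ref{set:blanket}(1), $M' = U \oplus M^{>n}$ is a DG
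submodule of $M$. The quotient $M/M'$ is the exact complex
$\cdots \to M^{n-2} \to M^{n-1} \to \partial M^{n-1} \to 0$, so $M' \cong M$
in $\D(R)$. Take a linear form on $U$ which is non-zero on $z$, and extend it
by zero on $M^{>n}$. Since $\partial M'$ and $R^{\geq 1}M'$ lie in $M^{>n}$,
this is a homomorphism of DG modules $M' \to \Sigma^{-n}k$.
\end{proof}

\begin{Lemma}
\label{lem:invariant}
$\beta(\tau N) = \beta(N)$ for each $N$ in $\Dc(R)$.
\end{Lemma}

\begin{proof}
The argument is that of \cite[lem.\ 3.1(iii)]{J2}. Since
$\dual R \cong \Sigma^d R$ as left modules, the cohomology of
$K = \RHom_R(\dual R,k)$ is one-dimensional and lies in degree $d$. So lemma
\ref{lem:bottom} provides an isomorphism $K \cong \Sigma^{-d}k$ in $\D(R)$. By
adjunction,
\[
  \RHom_R(\tau N,k) \cong \Sigma\RHom_R(N,K) \cong \Sigma^{1-d}\RHom_R(N,k).
  \qedhere
\]
\end{proof}

The next lemma is the heart of the proof.

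\begin{Lemma}
\label{lem:key}
If $\mu \colon M \to N$ is irreducible in $\Dc(R)$ and $\inf M < \inf N$, then
$\beta(M) > \beta(N)$.
\end{Lemma}

\begin{proof}
Let $n = \inf M$. A non-zero class in $\Ho^n M$ is a non-zero morphism
$\gamma \colon \Sigma^{-n}R \to M$. Complete it to a distinguished triangle in
$\Dc(R)$,
\[
  \Sigma^{-n}R \xrightarrow{\ \gamma\ } M \xrightarrow{\ \sigma\ } L
  \longrightarrow.
\]
By lemma \ref{lem:bottom}, the map $\Ext_R(M,k) \to \Ext_R(\Sigma^{-n}R,k)$
induced by $\gamma$ is non-zero. Its target is one-dimensional, so it is
surjective, and the long exact sequence gives $\beta(L) = \beta(M) - 1$.

The composite $\mu\gamma$ lies in $\Hom(\Sigma^{-n}R,N) = \Ho^n N = 0$, so
$\mu = \rho\sigma$ for some $\rho \colon L \to N$. Now $\sigma$ is not a
section, because $\sigma\gamma = 0$ and $\gamma \neq 0$. As $\mu$ is
irreducible, $\rho$ is a retraction. Thus $N$ is a direct summand of $L$, and
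$\beta(N) \leq \beta(L) < \beta(M)$.
\end{proof}

\begin{Corollary}
\label{cor:larger}
For each vertex $[N]$ of the Auslander-Reiten quiver, there is an arrow
$[M] \to [N]$ with $\beta(M) > \beta(N)$.
\end{Corollary}

\begin{proof}
Let $\tau N \to Y \to N \to$ be the Auslander-Reiten triangle, and put
$n = \inf \tau N$. Since $d \geq 2$, lemma \ref{lem:tau}(3) gives
$n < \inf N$. The exact sequence
\[
  0 = \Ho^{n-1}N \longrightarrow \Ho^n(\tau N) \longrightarrow \Ho^n Y
\]
shows $\Ho^n Y \neq 0$. So $Y$ has an indecomposable summand $M$ with
$\inf M \leq n < \inf N$. By (C) there is an irreducible morphism $M \to N$,
and lemma \ref{lem:key} applies.
\end{proof}

\section{The shape of a component}
\label{sec:shape}

This section proves the abstract form of the result, and then deduces theorem
\ref{thm:topology}.

The stable translation quiver $\BZ A_{\infty}$ has vertices $(p,n)$ for
$p \in \BZ$ and $n \geq 1$, translation $(p,n) \mapsto (p+1,n)$, and arrows
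\[
  (p,n+1) \longrightarrow (p,n)
  \quad \mbox{and} \quad
  (p+1,n) \longrightarrow (p,n+1).
\]

\begin{Theorem}
\label{thm:main}
Let $R$ satisfy setup \ref{set:blanket}. Then every component $C$ of the
Auslander-Reiten quiver of $\Dc(R)$ is isomorphic to $\BZ A_{\infty}$ as a
stable translation quiver.
\end{Theorem}

\begin{proof}
Choose $[M_1]$ in $C$ with $\beta(M_1)$ as small as possible. Corollary
\ref{cor:larger} gives arrows
\[
  \cdots \longrightarrow [M_3] \longrightarrow [M_2] \longrightarrow [M_1]
  \quad \mbox{with} \quad
  \beta(M_1) < \beta(M_2) < \beta(M_3) < \cdots.
\]
Put $M_0 = 0$ and $\delta_n = \beta(M_n) - \beta(M_{n-1})$ for $n \geq 1$.

Let $\tau M_n \to Y_n \to M_n \to$ be the Auslander-Reiten triangle ending in
$M_n$. By (C), $M_{n+1}$ is a summand of $Y_n$. If $n \geq 2$, then (C) turns
the arrow $[M_n] \to [M_{n-1}]$ into an arrow $[\tau M_{n-1}] \to [M_n]$, so
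$\tau M_{n-1}$ is also a summand of $Y_n$. These two summands are not
isomorphic, since $\beta(\tau M_{n-1}) = \beta(M_{n-1}) < \beta(M_{n+1})$. By
the Krull-Schmidt property, for each $n \geq 1$ there is an object $Z_n$ with
\[
  Y_n \cong M_{n+1} \oplus \tau M_{n-1} \oplus Z_n.
\]
Inequality \eqref{equ:subadditive} and lemma \ref{lem:invariant} give
$\beta(Y_n) \leq 2\beta(M_n)$, and hence
\[
  0 \leq \beta(Z_n) \leq 2\beta(M_n) - \beta(M_{n+1}) - \beta(M_{n-1})
  = \delta_n - \delta_{n+1}.
\]
So $\delta_1 \geq \delta_2 \geq \cdots$. As $\delta_{n+1} > 0$, it also
follows that
\[
  \beta(Z_n) < \delta_n \leq \delta_1 = \beta(M_1).
\]
An indecomposable summand of $Z_n$ would lie in $C$ by (C), contradicting the
choice of $M_1$. Therefore $Z_n = 0$, that is,
\begin{equation}
\label{equ:middle}
  Y_n \cong M_{n+1} \oplus \tau M_{n-1}.
\end{equation}

Now consider the vertices $[\tau^p M_n]$ for $p \in \BZ$ and $n \geq 1$. They
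are pairwise distinct: the value of $\beta$ determines $n$ by lemma
\ref{lem:invariant}, and then the value of $\inf$ determines $p$ by lemma
\ref{lem:tau}(3). Since $\tau$ is an auto-equivalence, (C) and
\eqref{equ:middle} show that the arrows ending in $[\tau^p M_n]$ are precisely
\[
  [\tau^p M_{n+1}] \to [\tau^p M_n]
  \quad \mbox{and, if $n \geq 2$,} \quad
  [\tau^{p+1}M_{n-1}] \to [\tau^p M_n].
\]
By (C) again, the targets of the arrows starting in $[\tau^p M_n]$ are the
sources of the arrows ending in $[\tau^{p-1}M_n]$. So this set of vertices is
closed under predecessors, successors and $\tau^{\pm 1}$, and must be all of
$C$. Hence $(p,n) \mapsto [\tau^p M_n]$ is an isomorphism
$\BZ A_{\infty} \to C$.
\end{proof}

Theorem 4.2 of \cite{J2} is a special case; only the hypotheses have to be
translated.

\begin{Corollary}
\label{cor:Jorgensen}
Let $R$ be a finite dimensional DGA over $k$ with $R^{<0} = 0$, $R^0 = k$ and
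$R^1 = 0$. Assume that Auslander-Reiten triangles exist in both $\Dc(R)$ and
$\Dc(R^{\opp})$, and that the left module $k$ is not small. Then every
component of the Auslander-Reiten quiver of $\Dc(R)$ is isomorphic to
$\BZ A_{\infty}$ as a stable translation quiver.
\end{Corollary}

\begin{proof}
Let $d = \sup \{\, i \mid \Ho^i R \neq 0 \,\}$. For a DGA of this kind,
\cite[prop.\ 4.3 and thm.\ 5.1]{J1} say that Auslander-Reiten triangles exist
in both categories if and only if $\dual \Ho R \cong \Sigma^d \Ho R$ both as
left and as right $\Ho R$-modules. Here $d \neq 1$ because $R^1 = 0$. Also
$d \neq 0$, since otherwise $R \to k$ would be a quasi-isomorphism and $k$
would be small. So setup \ref{set:blanket} holds, and theorem \ref{thm:main}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}]
Let $A = \Co^*(X;k)$, and write $A^1 = U \oplus \partial A^0$. Then
\[
  R = k \cdot 1 \oplus U \oplus A^{\geq 2}
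\]
is a sub-DGA of $A$ which satisfies setup \ref{set:blanket}(1). The quotient
complex $A/R$ is $A^0/k \to \partial A^0$. It is exact because $X$ is path
connected, so $R \to A$ is a quasi-isomorphism.

Poincar\'e duality now gives setup \ref{set:blanket}(3). It also gives (2): it
forces $\Ho^i R = 0$ for $i > d$, and it makes each $\Ho^i R$ isomorphic to
its double dual, hence finite dimensional.

A quasi-isomorphism of DGAs induces a triangulated equivalence of derived
categories \cite[thm.\ III.4.2]{KM}, and an equivalence preserves small
objects. So $\Dc(A) \simeq \Dc(R)$, and theorem \ref{thm:main} completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPRS}
M.~Auslander, R.~Bautista, M.~I.~Platzeck, I.~Reiten, and S.~O.~Smal\o,
\emph{Almost split sequences whose middle term has at most two indecomposable
summands}, Canad.\ J.\ Math.\ \textbf{31} (1979), 942--960.

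\bibitem{BN}
M.~B\"okstedt and A.~Neeman,
\emph{Homotopy limits in triangulated categories},
Compositio Math.\ \textbf{86} (1993), 209--234.

\bibitem{GM}
H.~Giraldo and H.~Merklen,
\emph{Irreducible morphisms of categories of complexes},
J.\ Algebra \textbf{321} (2009), 2716--2736.

\bibitem{Happel}
D.~Happel,
\emph{On the derived category of a finite-dimensional algebra},
Comment.\ Math.\ Helv.\ \textbf{62} (1987), 339--389.

\bibitem{HKR}
D.~Happel, B.~Keller, and I.~Reiten,
\emph{Bounded derived categories and repetitive algebras},
J.\ Algebra \textbf{319} (2008), 1611--1635.

\bibitem{HPR}
D.~Happel, U.~Preiser, and C.~M.~Ringel,
\emph{Vinberg's characterization of Dynkin diagrams using subadditive
functions with application to DTr-periodic modules},
in ``Representation theory II'', Lecture Notes in Math.\ 832, Springer, 1980,
280--294.

\bibitem{J1}
P.~J\o rgensen,
\emph{Auslander-Reiten theory over topological spaces},
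Comment.\ Math.\ Helv.\ \textbf{79} (2004), 160--182; arXiv:math/0304079.

\bibitem{J2}
P.~J\o rgensen,
\emph{The Auslander-Reiten quiver of a Poincar\'e duality space},
Algebr.\ Represent.\ Theory \textbf{9} (2006), 323--336; arXiv:math/0304080.

\bibitem{J3}
P.~J\o rgensen,
\emph{Calabi-Yau categories and Poincar\'e duality spaces},
in ``Trends in representation theory of algebras and related topics'',
Eur.\ Math.\ Soc., 2008; arXiv:0801.2052.

\bibitem{Keller}
B.~Keller,
\emph{Deriving DG categories},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{27} (1994), 63--102.

\bibitem{KM}
I.~Kriz and J.~P.~May,
\emph{Operads, algebras, modules and motives},
Ast\'erisque \textbf{233} (1995).

\bibitem{RVdB}
I.~Reiten and M.~Van den Bergh,
\emph{Noetherian hereditary abelian categories satisfying Serre duality},
J.\ Amer.\ Math.\ Soc.\ \textbf{15} (2002), 295--366.

\bibitem{Ringel}
C.~M.~Ringel,
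\emph{Finite dimensional hereditary algebras of wild representation type},
Math.\ Z.\ \textbf{161} (1978), 235--255.

\bibitem{Schmidt}
K.~Schmidt,
\emph{Auslander-Reiten theory for simply connected differential graded
algebras}, dissertation, Universit\"at Paderborn, 2007; arXiv:0801.0651.

\bibitem{Wheeler}
W.~W.~Wheeler,
\emph{The triangulated structure of the stable derived category},
J.\ Algebra \textbf{165} (1994), 23--40.

\end{thebibliography}

\end{document}
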